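\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dcc}{D^{\mathrm{cc}}}
\newcommand{\rcc}{R^{\mathrm{cc}}}
\newcommand{\ddt}{D^{\mathrm{dt}}}
\newcommand{\rdt}{R^{\mathrm{dt}}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Simple Proof of Lifting with\\ Inner Functions of Polynomial Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lifting theorem turns a lower bound on the query complexity of a function~$f$ into a lower bound on the communication complexity of the composition~$f\circ g^n$. Manor and Meir proved such a theorem, for deterministic and for randomized protocols, whenever the discrepancy of~$g$ is at most~$n^{-c}$ for a large enough constant~$c$.

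We give a short, self-contained proof of their theorem. It is a counting argument that uses the discrepancy of only one copy of~$g$, and a single simulation handles both kinds of protocols. The conclusion is slightly stronger, in that the simulation increases the error probability only by a multiplicative factor close to~$1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much communication is needed to solve $n$ instances of a problem $g\colon\Lambda\times\Lambda\to\B$? Direct-sum theorems address the case where the players want all $n$ answers, and XOR lemmas the case where they want the parity of the answers. More generally, the players may want an arbitrary function $f\colon\B^n\to\cO$ of the answers. That is, Alice holds $x\in\Lambda^n$, Bob holds $y\in\Lambda^n$, and their goal is to find
\[
(f\circ g^n)(x,y)=f\bigl(g(x_1,y_1),\ldots,g(x_n,y_n)\bigr).
\]
They can always follow a decision tree for~$f$ and solve one instance of~$g$ per query. A \emph{lifting theorem} goes in the other direction: it extracts a shallow decision tree for~$f$ from any efficient protocol for~$f\circ g^n$.

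\paragraph*{Previous work.}
Deterministic lifting was proved for the index function by Raz and McKenzie~\cite{RM99} (see also~\cite{GPW15}), and later for the inner product function~\cite{CKLM19,WYY17}. G\"o\"os, Pitassi, and Watson~\cite{GPW17} proved randomized lifting for the index function. Chattopadhyay, Filmus, Koroth, Meir, and Pitassi~\cite{CFKMP21} then obtained both kinds of lifting from a bound on the following standard measure.

\begin{definition}
The \emph{discrepancy} of $g\colon\Lambda\times\Lambda\to\B$ is
\[
\disc(g)=\max_{U,V\subseteq\Lambda}\ \frac{1}{|\Lambda|^2}\,\Bigl|\sum_{u\in U,\,v\in V}(-1)^{g(u,v)}\Bigr|.
\]
We write $\Delta(g)=\log(1/\disc(g))$. All logarithms are in base~$2$.
\end{definition}

The theorem of~\cite{CFKMP21} requires $\Delta(g)=\Omega(\log|\Lambda|)$ in addition to $\Delta(g)\ge c\log n$. Its authors conjectured that the first requirement is unnecessary, and Manor and Meir~\cite{MM22} proved this by extending their machinery. We know of no other complete proof. An earlier preprint of Anshu et al.~\cite{AGJKM17} aimed at a randomized lifting theorem under the same kind of hypothesis, but to our knowledge it was withdrawn. The simplified lifting proof of~\cite{LMMPZ22} concerns the deterministic setting and the index function. The recent results of~\cite{Iye25,Saw26} allow more general inner functions, but they lift sensitivity and influence rather than query complexity.

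\paragraph*{Our result.}
We give a new proof of the theorem of Manor and Meir. Below, $\ddt$ and $\dcc$ stand for deterministic query and communication complexity, and $\rdt_\beta$ and $\rcc_\beta$ for their randomized versions with error~$\beta$. The outer function may be any search problem.

\begin{theorem}[Main theorem, first proved in \cite{MM22}]\label{thm:main}
There is a universal constant~$c$ such that for every search problem~$\cS$ over~$\B^n$, every $g\colon\Lambda\times\Lambda\to\B$ with $\Delta(g)\ge c\log n$, and every $\beta>0$,
\[
\dcc(\cS\circ g^n)=\Omega\bigl(\ddt(\cS)\cdot\Delta(g)\bigr)
\quad\text{and}\quad
\rcc_\beta(\cS\circ g^n)=\Omega\bigl((\rdt_{\beta'}(\cS)-O(1))\cdot\Delta(g)\bigr),
\]
where $\beta'=\beta+2^{-\Delta(g)/50}$.
\end{theorem}

The proof invokes no outside result. In particular, it does without the XOR lemma for discrepancy, Vazirani's lemma, the uniform marginals lemma, density-restoring partitions, safe and recoverable values, couplings, and tail bounds, all of which are used in~\cite{MM22}.

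\begin{remark}\label{rem:explicit}
We take $c=1000$. For $n\ge2$ we obtain the explicit bounds
\[
\ddt(\cS)\le\frac{80\cdot\dcc(\cS\circ g^n)}{\Delta(g)}
\qquad\text{and}\qquad
\rdt_{\beta''}(\cS)\le\frac{80\cdot\rcc_\beta(\cS\circ g^n)}{\Delta(g)},
\]
where $\beta''=(1+2^{-\Delta(g)/50})\cdot\beta$. Thus arbitrarily small error probabilities are essentially preserved.
\end{remark}

\subsection{Our techniques}

\paragraph*{The simulation argument.}
As in~\cite{RM99,GPW17}, the decision tree walks down the protocol while keeping a rectangle $A\times B$ of inputs that agree with the transcript so far. Let $z$ be the input of the tree. On a queried coordinate~$j$, the bit $g(x_j,y_j)$ equals~$z_j$ throughout the rectangle. On the other coordinates, called \emph{free}, these bits should look uniform. When the protocol learns too much about a free coordinate, the tree queries it.

\paragraph*{The difficulty in the earlier proofs.}
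Following~\cite{GLMWZ16,GPW17}, the proofs in~\cite{CFKMP21,MM22} keep the min-entropy of every \emph{set} of free blocks high. When this fails for Alice on a set~$I$, her blocks in~$I$ are fixed, and Bob's input is conditioned on producing~$z_I$. That conditioning may harm any other set of Bob's blocks. Controlling the harm is the purpose of the main lemmas of both papers.

\paragraph*{Our contribution.}
We read the blocks from left to right and treat one coordinate at a time. The \emph{load} of~$x\in A$ at~$j$ is the probability of~$x_j$ given the preceding blocks, multiplied by~$|\Lambda|$. Our invariant is that at every free coordinate,
\[
(\text{Alice's load})\cdot(\text{Bob's load})\le L,
\]
where $L$ is somewhat smaller than $1/\disc(g)$. By the definition of discrepancy, each free bit is then almost unbiased given the preceding blocks. A query is triggered by a load that exceeds a lower threshold~$K$, and it follows two rules.
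\begin{enumerate}
\item \emph{Query the leftmost free coordinate~$k$ with a load above~$K$.} We then condition only on the first~$k$ blocks, so the loads to the right of~$k$ do not change. The free coordinates to its left have loads at most~$K$, so they have room to grow.
\item \emph{Fix the $k$-th block of the player whose load is smaller.} Say this is Bob, so his load is at most~$\sqrt L$. Fixing his block multiplies his earlier loads by at most about~$\sqrt L$, no matter how large $\Lambda$ is. Alice conditions only on the single bit $g(x_k,y_k)=z_k$.
\end{enumerate}
To the left of~$k$, the product of the loads is now at most about $K\cdot K\sqrt L$, which is below~$L$ if $L\gg K^4$. Hence the invariant survives any number of queries.

Note that the second rule reverses the usual choice, which is to fix the block about which too much is known. There is no need to fix that block. Given the preceding blocks, it is already confined to $|\Lambda|/K$ values, and this is what pays for the query.

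\paragraph*{Ideas taken from earlier work.}
Distributions with bounded loads are the block sources of Chor and Goldreich~\cite{CG88}, and Proposition~\ref{prop:balance} is essentially their argument for extracting bits from two such sources. That conditioning on a block harms no later block is familiar in the extractor literature (see, e.g., \cite[Section~4.3]{GLZ24}). Proposition~\ref{prop:pruning} is a version for prefixes of the thickness argument of~\cite{RM99,EIRS01}, and bounding the number of queries by the size of the rectangle also goes back to~\cite{RM99}. Simulating the protocol on a random preimage of~$z$ by pretending that the input is uniform in the current rectangle is due to~\cite{GPW17}. The preprint~\cite{AGJKM17} already proposes to query when a conditional probability becomes large, and only in the part of the rectangle where it does. To the best of our knowledge, the combination of the two rules with the product invariant is new.

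\section{Preliminaries}\label{sec:prelim}

We use the standard model of communication~\cite{KN97}. The inputs that agree with a partial transcript of a deterministic protocol form a rectangle, and a complete transcript determines the output. A randomized protocol or decision tree is a distribution over deterministic ones, and its cost is measured in the worst case.

\paragraph*{Search problems.}
A \emph{search problem}~$\cS$ assigns to each $z\in\B^n$ a non-empty set $\cS(z)\subseteq\cO$ of solutions, where $\cO$ is finite. The solutions of $\cS\circ g^n$ on $(x,y)$ are those of~$\cS$ on the string $g^n(x,y)=(g(x_1,y_1),\ldots,g(x_n,y_n))$.

\paragraph*{Parameters.}
Fix $n$ and~$g$, and write $m=|\Lambda|$ and $\Delta=\Delta(g)$. We assume that $\Delta\ge1000\log n$ and $\Delta\ge1000$.\footnote{The second inequality follows from the first unless $n=1$. If $n=1$ and $\Delta<1000$, Theorem~\ref{thm:main} is trivial. The randomized bound is absorbed by the $O(1)$ term. For the deterministic bound, if $\ddt(\cS)\cdot\Delta>0$ then $g$ is not constant and $\cS(0)\cap\cS(1)=\emptyset$, so at least one bit must be sent.} Set
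\[
\tau=2^{-\Delta/17},\qquad d=\lceil\Delta/40\rceil,\qquad \eps=5n\tau\cdot(2^d+3n).
\]
Thus $\disc(g)=\tau^{17}$. The thresholds from the introduction will be $K=\tau^{-3}$ and $L=\tau^{-16}$, and the protocol will be simulated $d$ bits at a time. Since $n\le2^{\Delta/1000}$ and $2^d+3n\le3\cdot2^{\Delta/40}$, we have
\begin{equation}\label{eq:eps}
8n\eps\le120\cdot2^{(\frac1{500}+\frac1{40}-\frac1{17})\Delta}\le120\cdot2^{-3\Delta/100}\le2^{-\Delta/50}.
\end{equation}

\subsection{Loads and pruning}

For $x\in\Lambda^n$, let $x_{<j}$ and $x_{\le j}$ be its prefixes of lengths $j-1$ and~$j$. For $A\subseteq\Lambda^n$ and a string~$s$, let $A[s]$ be the set of strings in~$A$ that begin with~$s$. A subset of~$A$ is \emph{$k$-determined} if it is a union of sets $A[s]$ with $s\in\Lambda^k$. In particular, every subset is $n$-determined.

\begin{definition}
The \emph{load} of $x\in A$ at a coordinate $j\in[n]$ is
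\[
\ell^A_j(x)=m\cdot\frac{|A[x_{\le j}]|}{|A[x_{<j}]|}.
\]
It depends on~$x$ only through~$x_{\le j}$.
\end{definition}

Passing to a subset of~$A$ can raise a load a lot only if some prefix loses almost all of its extensions. Such prefixes can be discarded cheaply.

\begin{proposition}\label{prop:pruning}
Let $k\in[n]$ and $\theta>0$. Every $k$-determined set $A_0\subseteq A$ has a subset~$A'$, called its \emph{$\theta$-pruning in~$A$}, such that $|A_0\setminus A'|\le n\theta|A|$ and the following hold for every $x\in A'$.
\begin{enumerate}
\item For $j\le k$, we have $|A'[x_{<j}]|\ge\theta|A[x_{<j}]|$. In particular, $\ell^{A'}_j(x)\le\ell^A_j(x)/\theta$ and $|A'|\ge\theta|A|$.
\item For $j>k$, we have $\ell^{A'}_j(x)=\ell^A_j(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $A'=A_0$. While some string~$s$ of length less than~$k$ (possibly empty) satisfies $0<|A'[s]|<\theta|A[s]|$, remove $A'[s]$ from~$A'$. Each~$s$ is used at most once, so the strings of any one length remove at most $\theta|A|$ elements in total. The first item holds when the process stops. The set~$A'$ remains $k$-determined, so $A'[x_{\le i}]=A[x_{\le i}]$ for all $x\in A'$ and $i\ge k$, which gives the second item.
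\end{proof}

\subsection{Structured rectangles}

The queries of the tree and their answers are recorded in a \emph{restriction} $\rho\in\{0,1,*\}^n$. A coordinate~$j$ is \emph{free} if $\rho_j=*$ and \emph{fixed} otherwise. A string $z\in\B^n$ is \emph{consistent} with~$\rho$ if they agree on the fixed coordinates.

\begin{definition}\label{def:structured}
A non-empty rectangle $R=A\times B\subseteq\Lambda^n\times\Lambda^n$ is \emph{$\rho$-structured} if:
\begin{itemize}
\item[(a)] For every free~$j$ and every $(x,y)\in R$, we have $\ell^A_j(x)\cdot\ell^B_j(y)\le\tau^{-16}$.
\item[(b)] For every fixed~$j$, we have $g(x_j,y_j)=\rho_j$ throughout~$R$. Moreover, for each value of $(x_{<j},y_{<j})$, the pair $(x_j,y_j)$ takes at most $\tau^3m$ values in~$R$.
\end{itemize}
\end{definition}

Condition~(b) is inherited by sub-rectangles. The full rectangle $\Lambda^n\times\Lambda^n$ is $*^n$-structured, since all its loads equal~$1$.

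\subsection{Properties of discrepancy}

The next proposition is the only place where discrepancy is used.

\begin{proposition}\label{prop:balance}
Let $R=A\times B$ be $\rho$-structured, where $\rho$ has $q$ fixed coordinates.
\begin{enumerate}
\item For every rectangle $Q\subseteq R$, free coordinate~$k$, and bit~$\sigma$, at least $(|Q|-\tau|R|)/2$ pairs $(x,y)\in Q$ satisfy $g(x_k,y_k)=\sigma$.
\item For every $z$ consistent with~$\rho$, the fraction of pairs $(x,y)\in R$ with $g^n(x,y)=z$ lies between $\left(\frac{1-\tau}2\right)^{n-q}$ and $\left(\frac{1+\tau}2\right)^{n-q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For all $\varphi,\psi\colon\Lambda\to[0,\infty)$ we have
\begin{equation}\label{eq:disc}
\Bigl|\sum_{u,v\in\Lambda}\varphi(u)\psi(v)(-1)^{g(u,v)}\Bigr|\le\disc(g)\cdot(m\max\varphi)\cdot(m\max\psi).
\end{equation}
Indeed, by scaling it suffices to bound the left side by $m^2\disc(g)$ for functions into $[0,1]$. The left side is convex in each of the two functions, so it is maximized by indicators of sets.

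Let $(X,Y)$ be uniform in~$R$, let $Q=A_0\times B_0$, and let $k$ be free. Fix possible values $s,t$ of $X_{<k},Y_{<k}$, and put
\[
\varphi(u)=\Pr[X\in A_0,\,X_k=u\mid X_{<k}=s],\qquad
\psi(v)=\Pr[Y\in B_0,\,Y_k=v\mid Y_{<k}=t].
\]
Then $m\max\varphi\le\max_{x\in A}\ell^A_k(x)$ and $m\max\psi\le\max_{y\in B}\ell^B_k(y)$. Since $X$ and~$Y$ are independent, \eqref{eq:disc} and condition~(a) give
\[
\Bigl|\E\bigl[\mathbf 1_Q(X,Y)\cdot(-1)^{g(X_k,Y_k)}\mid X_{<k}=s,\ Y_{<k}=t\bigr]\Bigr|\le\tau^{17}\cdot\tau^{-16}=\tau.
\]
Averaging over $s,t$ proves the first item. Taking $Q=R$ shows that, given any value of $(X_{<k},Y_{<k})$, the event $g(X_k,Y_k)=z_k$ has probability between $\frac{1-\tau}2$ and $\frac{1+\tau}2$. For a fixed coordinate this event has probability~$1$. Multiplying over $k=1,\ldots,n$ proves the second item.
\end{proof}

\section{The main lemma}\label{sec:lemma}

The main lemma describes one step of the simulation. The step either advances the protocol or makes one query. In the application, the partition~$\cP$ is given by the next $d$ bits of the protocol.

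\begin{lemma}[Main lemma]\label{lem:main}
Let $R$ be a $\rho$-structured rectangle, and let $\cP$ be a partition of~$R$ into at most $2^d$ rectangles. There is a randomized procedure that, given query access to a string~$z$ consistent with~$\rho$, outputs a restriction~$\rho'$ and a $\rho'$-structured rectangle $R'\subseteq R$. Each outcome $(\rho',R')$ is of one of two kinds.
\begin{itemize}
\item \emph{Message step.} No query is made, $\rho'=\rho$, and $R'$ lies in one member of~$\cP$. We have $|R'|\ge\tau^2|R|$, and the outcome has probability at most $\frac1{1-\eps}\cdot\frac{|R'|}{|R|}$.
\item \emph{Query step.} One free coordinate~$k$ is queried, and $\rho'$ is~$\rho$ with its $k$-th entry set to~$z_k$. We have $|R'|\ge\frac{\tau^2}m|R|$, and the outcome has probability at most $\frac2{1-\eps}\cdot\frac{|R'|}{|R|}$.
\end{itemize}
For each~$z$, distinct outcomes have disjoint rectangles.
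\end{lemma}

For the rest of this section, fix $\rho$, $R=A\times B$, and~$\cP$ as in the lemma. For a free coordinate~$j$, call $x\in A$ \emph{heavy at~$j$} if $\ell^A_j(x)>\tau^{-3}$, and call $y\in B$ heavy at~$j$ if $\ell^B_j(y)>\tau^{-3}$. Label each pair $(x,y)\in R$ as follows.
\begin{itemize}
\item If neither string is heavy at any free coordinate, the label is the member of~$\cP$ that contains the pair.
\item Otherwise, the label consists of the leftmost free coordinate~$k$ at which one of them is heavy, and of whether $x$ alone, $y$ alone, or both are heavy at~$k$.
\end{itemize}
The pairs that share a label form a \emph{cell}. We call it a \emph{message cell} in the first case and a \emph{query cell at~$k$} in the second. There are at most $2^d+3n$ cells. Each cell is a rectangle $A_0\times B_0$, because a label amounts to a condition on~$x$ and a condition on~$y$. For a query cell at~$k$, the sets $A_0\subseteq A$ and $B_0\subseteq B$ are $k$-determined.

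The following two propositions find structured rectangles inside the cells. They are proved in Sections~\ref{sec:message} and~\ref{sec:query}. Define the \emph{weight} of a cell~$Q$ by
\[
w(Q)=\max\{0,\ |Q|-5n\tau|R|\}.
\]

\begin{proposition}\label{prop:message}
Every message cell~$Q$ of positive weight contains a $\rho$-structured rectangle~$R'$ with $|R'|\ge\tau^2|R|$ and $|R'|\ge w(Q)$.
\end{proposition}

\begin{proposition}\label{prop:query}
Let $Q$ be a query cell at~$k$ of positive weight, let $\sigma\in\B$, and let $\rho'$ be~$\rho$ with its $k$-th entry set to~$\sigma$. Then $Q$ contains disjoint $\rho'$-structured rectangles, each of size at least $\frac{\tau^2}m|R|$, whose total size is at least $w(Q)/2$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:main} from Propositions~\ref{prop:message} and~\ref{prop:query}]
By the choice of~$\eps$, the weights of the cells sum to at least $(1-\eps)|R|>0$. The procedure picks a cell with probability proportional to its weight, which requires no query. Thus it picks~$Q$ with probability at most $\frac1{1-\eps}\cdot\frac{w(Q)}{|R|}$.

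If $Q$ is a message cell, the procedure outputs the rectangle~$R'$ of Proposition~\ref{prop:message}. The probability bound follows from $w(Q)\le|R'|$. If $Q$ is a query cell at~$k$, the procedure queries~$z_k$, applies Proposition~\ref{prop:query} with $\sigma=z_k$, and outputs one of the resulting rectangles with probability proportional to its size. Given~$Q$, it outputs~$R'$ with probability at most $2|R'|/w(Q)$, and the bound follows again. The possible outputs are disjoint, since the cells are disjoint and so are the rectangles used within each cell.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:message}}\label{sec:message}

Write $Q=A_0\times B_0$. Let $A'$ and~$B'$ be the $\tau$-prunings of $A_0$ in~$A$ and of $B_0$ in~$B$, with $k=n$, and let $R'=A'\times B'$. Then $|R'|\ge|Q|-2n\tau|R|\ge w(Q)>0$. As $R'$ is non-empty, Proposition~\ref{prop:pruning} gives $|R'|\ge\tau^2|R|$. No string of $A_0$ or~$B_0$ is heavy at a free coordinate, so all loads in $A'$ and~$B'$ at free coordinates are at most $\tau^{-3}/\tau=\tau^{-4}$. This gives condition~(a), and condition~(b) is inherited from~$R$.\qed

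\subsection{Proof of Proposition~\ref{prop:query}}\label{sec:query}

Write $Q=A_0\times B_0$, and consider the two numbers $\max_{x\in A_0}\ell^A_k(x)$ and $\max_{y\in B_0}\ell^B_k(y)$. By the symmetry between the players, we may assume that the first is at least the second. At least one of them exceeds~$\tau^{-3}$, and their product is at most~$\tau^{-16}$. Since either all or none of the strings in~$A_0$ are heavy at~$k$, it follows that
\begin{equation}\label{eq:roles}
\ell^A_k(x)>\tau^{-3}\ \text{ for all }x\in A_0,
\qquad
\ell^B_k(y)\le\tau^{-8}\ \text{ for all }y\in B_0.
\end{equation}
We fix Bob's block. For each $v\in\Lambda$, define the $k$-determined sets
\[
A_v=\{x\in A_0: g(x_k,v)=\sigma\},\qquad B_v=\{y\in B_0:y_k=v\}.
\]
Let $A'_v$ be the $\tau$-pruning of $A_v$ in~$A$, and let $B'_v$ be the $(\tau/m)$-pruning of $B_v$ in~$B$. We show that the non-empty rectangles among $R_v=A'_v\times B'_v$ are as required. They are clearly disjoint, and each has size at least $\frac{\tau^2}m|R|$ by Proposition~\ref{prop:pruning}.

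\paragraph*{Total size.}
The rectangles $A_v\times B_v$ partition the pairs of~$Q$ with $g(x_k,y_k)=\sigma$. By Proposition~\ref{prop:balance} there are at least $(|Q|-\tau|R|)/2$ such pairs. Pruning removes at most
\[
\sum_{v\in\Lambda}\Bigl(n\tau|A|\cdot|B_v|+|A|\cdot\frac{n\tau}m|B|\Bigr)\le2n\tau|R|
\]
of them, which leaves at least $(|Q|-5n\tau|R|)/2=w(Q)/2$.

\paragraph*{The free coordinates.}
Let $(x,y)\in R_v$, and let $j$ be free in~$\rho'$. If $j>k$, both loads are the same as in~$R$, so condition~(a) still holds. Suppose that $j<k$. Since $k$ is leftmost, neither $x$ nor~$y$ is heavy at~$j$. For Alice, Proposition~\ref{prop:pruning} therefore gives $\ell^{A'_v}_j(x)\le\tau^{-4}$. For Bob, we claim that
\begin{equation}\label{eq:bob}
|B_v[s]|\le\frac{\tau^{-8}}m\cdot|B[s]|\qquad\text{for every string $s$ of length less than~$k$.}
\end{equation}
If $s$ has length $k-1$ and $B_v[s]$ is non-empty, then $B_v[s]=B[sv]$, and \eqref{eq:bob} is the second inequality of~\eqref{eq:roles} for any string in this set. For a shorter~$s$, sum over its extensions of length $k-1$. Bounding the numerator by~\eqref{eq:bob} and the denominator by Proposition~\ref{prop:pruning}, we get
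\[
\ell^{B'_v}_j(y)=m\cdot\frac{|B'_v[y_{\le j}]|}{|B'_v[y_{<j}]|}
\le m\cdot\frac{(\tau^{-8}/m)\cdot|B[y_{\le j}]|}{(\tau/m)\cdot|B[y_{<j}]|}
=\tau^{-9}\cdot\ell^B_j(y)\le\tau^{-12}.
\]
The product of the two loads is at most $\tau^{-4}\cdot\tau^{-12}=\tau^{-16}$, which is condition~(a).

\paragraph*{The fixed coordinates.}
Condition~(b) is inherited from~$R$ at the coordinates fixed by~$\rho$, so only~$k$ needs to be checked. Throughout~$R_v$ we have $y_k=v$ and $g(x_k,y_k)=\sigma$. By the first inequality of~\eqref{eq:roles}, every $x\in A'_v$ satisfies $|A[x_{\le k}]|>|A[x_{<k}]|/(\tau^3m)$. Hence, for each value of~$x_{<k}$, the block~$x_k$ takes at most $\tau^3m$ values in~$A'_v$.\qed

\section{The deterministic and randomized lifting theorems}\label{sec:lifting}

Both parts of Theorem~\ref{thm:main} follow from one simulation theorem. For $z\in\B^n$, let $\mu_z$ be the uniform distribution over the pairs $(x,y)$ with $g^n(x,y)=z$. Such pairs exist by Proposition~\ref{prop:balance}, applied to the full rectangle.

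\begin{theorem}\label{thm:simulation}
Let $\Pi$ be a deterministic protocol over $\Lambda^n\times\Lambda^n$ that sends at most $C$ bits. There is a randomized decision tree~$T$ that makes at most $80C/\Delta$ queries and outputs a transcript of~$\Pi$, such that for every $z\in\B^n$ and every transcript~$\pi$,
\[
\Pr[T(z)=\pi]\le(1+2^{-\Delta/50})\cdot\Pr_{(x,y)\sim\mu_z}[\Pi\text{ has transcript $\pi$ on }(x,y)].
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:simulation}]
Take a randomized protocol that solves $\cS\circ g^n$ with $C$ bits and error~$\beta$, where we may assume $\beta\le1$. Our decision tree samples a deterministic protocol from it, runs the tree of Theorem~\ref{thm:simulation}, and returns the output of the resulting transcript. Fix~$z$, sum the inequality of Theorem~\ref{thm:simulation} over the transcripts whose output is not in~$\cS(z)$, and average over the sampled protocol. The randomized protocol errs with probability at most~$\beta$ on each pair in the support of~$\mu_z$, so the tree errs with probability at most
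\[
(1+2^{-\Delta/50})\cdot\beta\le\beta+2^{-\Delta/50}.
\]
It makes at most $80C/\Delta$ queries, which proves the randomized part.

A deterministic protocol is the case $\beta=0$. The tree then never errs, so any deterministic tree in its support solves~$\cS$, and $\ddt(\cS)\le80C/\Delta$. These are also the bounds stated in Remark~\ref{rem:explicit}.
\end{proof}

It remains to prove Theorem~\ref{thm:simulation}. If $80C/\Delta\ge n$, the tree can read all of~$z$ and sample the transcript exactly. We therefore assume that $C<n\Delta/80$.

\subsection{Construction of the decision tree}

The tree keeps a partial transcript~$\pi$, a restriction~$\rho$ that records its queries, and a $\rho$-structured rectangle~$R$ all of whose pairs agree with~$\pi$. At the start $\pi$ is empty, $\rho=*^n$, and $R=\Lambda^n\times\Lambda^n$. While $\pi$ is not a complete transcript, the tree does the following.
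\begin{enumerate}
\item It partitions~$R$ according to the next $d$ bits of~$\Pi$ (fewer, on inputs where $\Pi$ halts sooner). This is a partition~$\cP$ into at most $2^d$ rectangles.
\item It runs the procedure of Lemma~\ref{lem:main} and replaces $(\rho,R)$ by the outcome $(\rho',R')$.
\item If this was a message step, it appends to~$\pi$ the bits that correspond to the member of~$\cP$ containing~$R'$.
\end{enumerate}
When $\pi$ is complete, the tree outputs it. There are at most $\lceil C/d\rceil\le n$ message steps and at most~$n$ query steps, so the tree halts within $2n$ steps.

\subsection{Correctness of the decision tree}

Fix~$z$, and call a possible sequence of outcomes, from the start until the tree halts, a \emph{run}. Consider a run that makes $q$ queries and ends with the rectangle~$R$. The product of the probability bounds of Lemma~\ref{lem:main} telescopes, so the run has probability at most
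\[
(1-\eps)^{-2n}\cdot2^q\cdot\frac{|R|}{m^{2n}}.
\]
On the other hand, the second item of Proposition~\ref{prop:balance}, applied to~$R$ and to the full rectangle, gives
\[
\mu_z(R)\ge\frac{|R|\cdot\left(\frac{1-\tau}2\right)^{n-q}}{m^{2n}\cdot\left(\frac{1+\tau}2\right)^{n}}
\ge(1-\tau)^{2n}\cdot2^q\cdot\frac{|R|}{m^{2n}}.
\]
Since $\tau\le\eps$, the probability of the run is at most $(1-\eps)^{-4n}\mu_z(R)$. By~\eqref{eq:eps},
\[
(1-\eps)^{-4n}\le\frac1{1-4n\eps}\le1+8n\eps\le1+2^{-\Delta/50}.
\]
Distinct runs end with disjoint rectangles: their rectangles are disjoint at the first step where they differ, and only shrink afterwards. Moreover, a run that outputs~$\pi$ ends with a rectangle on which $\Pi$ has transcript~$\pi$. Summing over the runs that output~$\pi$ proves the inequality of Theorem~\ref{thm:simulation}.

\subsection{Query complexity of the decision tree}

Consider the rectangle~$R$ at any moment, after $r$ message steps and $q$ query steps. We bound its size in two ways. By Lemma~\ref{lem:main},
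\[
|R|\ge m^{2n}\cdot\tau^{2r}\cdot(\tau^2/m)^q.
\]
Next, count the pairs of~$R$ by choosing $(x_j,y_j)$ for $j=1,\ldots,n$ in turn. There are at most $m^2$ choices at a free coordinate, and by condition~(b) at most $\tau^3m$ choices at a fixed one. Thus
\[
|R|\le m^{2n}\cdot(\tau^3/m)^q.
\]
Together these give $\tau^{2r}\le\tau^q$, that is, $q\le2r$. Whenever the tree makes a query, the transcript is still incomplete, so each earlier message step has added exactly $d$ bits to it and $r<C/d$. The number of queries is therefore at most $2C/d\le80C/\Delta$. This completes the proof of Theorem~\ref{thm:simulation}.\qed

\end{document}
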